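\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Spec}{Spec}
\newcommand{\fS}{\mathfrak S}
\newcommand{\fA}{\mathfrak A}
\newcommand{\bR}{\mathbf R}
\newcommand{\cB}{\mathcal B}
\newcommand{\bsp}[1]{\overline{\mathrm{SP}}^{#1}}

\begin{document}

\title{Symmetric Products and the Depth of Multisymmetric Polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Over a field of characteristic $p>0$, we determine the depth of the ring of
invariants of the symmetric group $\fS_n$ acting on $m\geq 2$ copies of its
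permutation representation. It is $2n+(m-2)s_p(n)$, where $s_p(n)$ is the sum
of the digits of $n$ in base $p$. For $m\geq 3$, earlier formulas covered the
range $n<2p$. We first show that the local cohomology of a symmetric power of
any finitely generated algebra is the homology of a reduced symmetric product
of a bouquet of spheres. This gives the Hilbert series of all the local
cohomology modules. For a symmetric power of a Cohen--Macaulay variety it gives
the depth at every closed point and the best Serre condition. We also find the
depth of the vector invariants of the alternating groups and of the imprimitive
reflection groups.
\end{abstract}

\maketitle

%***********************************************************************

\section{Introduction}\label{intro}

Let $k$ be a field of characteristic $p>0$ and let
$$P_{m,n}=k[\,x_{ij}\ |\ 1\leq i\leq n,\ 1\leq j\leq m\,].$$
The symmetric group $\fS_n$ acts on this ring through the index $i$. Its
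invariants are the \textit{multisymmetric polynomials}. They are the vector
invariants of $m$ copies of the permutation representation, and they form the
coordinate ring of the space $\Sym^n\mathbb A^m$ of unordered $n$-tuples of
points in affine space. Generators and relations for this ring have been
studied in all characteristics; see \cite{vaccarino, rydh}.

When $p>n$ the ring is Cohen--Macaulay by the theorem of Hochster and Eagon
\cite{he}. When $p\leq n$ this fails for large $m$ \cite{kemper1}, and one
wants to know the \textit{depth}. Equivalently, one asks for the length of a
minimal free resolution of the ring over a system of parameters.

Finding the depth of a modular ring of invariants $k[V]^G$ is an old problem,
surveyed in \cite{kemper3}. Let $G_p$ be a Sylow $p$-subgroup of $G$.
Ellingsrud and Skjelbred \cite{es} proved that the depth is at least
$\min\{\dim V^{G_p}+2,\dim V\}$, with equality for cyclic $p$-groups. Kemper
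\cite{kemper2} found the depth for permutation groups whose order is not
divisible by $p^2$, which covers $\fS_n$ for $n<2p$. Fleischmann, Kemper and
Shank \cite{fks} raised the general lower bound to
\begin{equation}\label{fksbound}
\min\{\dim V^{G_p}+c+1,\ \dim V\},
\end{equation}
where $c$ is the least positive integer with $H^c(G,k[V])\neq 0$, and they
characterized the cases of equality. As far as we know, the depth of the
multisymmetric polynomials has remained undetermined in the range $m\geq 3$,
$n\geq 2p$. We settle this here.

Write $s_p(n)$ for the sum of the digits of $n$ in base $p$, and $v_p$ for the
$p$-adic valuation. Legendre's formula reads $n-s_p(n)=(p-1)v_p(n!)$.

\begin{theorem}\label{main1}
For all $n\geq 1$ and $m\geq 2$,
$$\depth P_{m,n}^{\fS_n}=2n+(m-2)s_p(n).$$
Equivalently, the dimension exceeds the depth by $(m-2)(p-1)\,v_p(n!)$.
\end{theorem}

To compare this with (\ref{fksbound}), suppose $n\geq p$. We have
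$\dim V^{G_p}=ms_p(n)$. Also $c\leq 2p-3$, because some monomial has stabilizer
$\fS_p$ and $H^{2p-3}(\fS_p,k)\neq 0$. So when $n$ is a power of $p$ the bound
(\ref{fksbound}) is at most $m+2p-2$, whereas the depth is $m+2n-2$.

We obtain Theorem \ref{main1} by computing the whole of the local cohomology,
and we do this for any finitely generated commutative $k$-algebra $A$. For a
subgroup $G\subset\fS_n$ and a vector space $V$, put
$$F_G(V)=(V^{\otimes n})^G,\qquad \Gamma^n(V)=(V^{\otimes n})^{\fS_n}.$$
Thus $P_{m,n}^{\fS_n}=\Gamma^n(k[x_1,\ldots,x_m])$. If $M$ is an $A$-module,
then $F_G(M)$ is a module over the ring $F_G(A)$. An ideal $I\subset A$
determines an ideal $J\subset F_G(A)$, whose zeros are the orbits of
$n$-tuples of zeros of $I$ (see \S\ref{notation}).

\begin{theorem}\label{main2}
Let $W$ be a bouquet of spheres having, for each $j\geq 0$, one $j$-sphere for
each element of a $k$-basis of $H^j_I(M)$. Then there are isomorphisms of
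vector spaces
$$H^i_J(F_G(M))\cong \tilde H_i(W^{\wedge n}/G;\,k),\qquad i\geq 0.$$
\end{theorem}

This is a counterpart for local cohomology of Dold's theorem that the homology
of $X^n/G$ depends only on that of $X$ \cite{dold}, and of Deligne's symmetric
K\"unneth formula in \'etale cohomology \cite[\S5.5]{deligne}. Like them, it is
expressed through derived functors of non-additive functors \cite{dp}. Orbit
spaces have entered this subject before by another route. Garsia and Stanton
\cite{gs} related permutation invariants to Stanley--Reisner rings.
Blum-Smith and Marques \cite{bm} combined this with the topology of quotients
of spheres to find the permutation groups whose invariants are Cohen--Macaulay
over all fields.

For $G=\fS_n$ the space in Theorem \ref{main2} is a reduced symmetric product.
Its homology is known from work of Nakaoka \cite{nakaoka} and Milgram
\cite{milgram}, and locating its lowest class gives the next result. Recall that
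$\depth_IM$ is the least $j$ with $H^j_I(M)\neq 0$.

\begin{theorem}\label{main3}
Let $M$ be finitely generated, with $2\leq d=\depth_IM<\infty$. Then
$$\depth_J\Gamma^n(M)\geq 2n+(d-2)s_p(n).$$
Equality holds if and only if either $d$ is even, or no digit of $n$ in base
$p$ exceeds $\dim_kH^d_I(M)$.
\end{theorem}

Here are some consequences. In (b), (c) and (d) we assume $m\geq 2$.

\begin{corollary}\ \\
(a) (Proposition \ref{series}) In the graded case, the Hilbert series of all the
modules $H^i_J(\Gamma^n(M))$ are given by one product formula in terms of those
of the $H^j_I(M)$.\\
(b) (Corollary \ref{reflection}) The formula of Theorem \ref{main1} also holds
for the vector invariants of the reflection groups $G(r,q,n)$.\\
(c) (Corollary \ref{integers}) The multisymmetric polynomials over $\mathbb Z$
have projective dimension $(m-2)\max_p(n-s_p(n))$ over the ring of polynomials
that are symmetric in each of the $m$ sets of variables separately.\\
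(d) (Corollary \ref{serre}) Let $X$ be a quasi-projective Cohen--Macaulay
variety of dimension $m\geq 3$ over an algebraically closed field of
characteristic $p\leq n$. Then $\Sym^nX$ satisfies Serre's condition
$(S_{2p-2})$ and does not satisfy $(S_{2p-1})$.
\end{corollary}

The alternating group $\fA_n$ is treated in \S\ref{alternating}, and the answer
has a different shape.

\begin{theorem}\label{main4}
Let $m,n\geq 2$, and assume $n\geq 4$ if $p=2$. Then
$$\depth P_{m,n}^{\fA_n}=n+(m-1)s_p(n).$$
\end{theorem}

In the excluded cases the order of $\fA_n$ is prime to $p$, so the ring is
Cohen--Macaulay.

As a first illustration of Theorem \ref{main2}, we explain why dimension two is
special. For $A=k[x,y]$ the following is known; it is for instance a case of
the main theorem of \cite{bm}.

\begin{corollary}
If $A$ is a positively graded Cohen--Macaulay algebra of dimension $2$, then
$\Gamma^n(A)$ is Cohen--Macaulay for every $n$ and $p$.
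\end{corollary}

\begin{proof}
Take for $I$ the irrelevant ideal, so that $W$ is a bouquet of $2$-spheres. We
have $(S^2)^{\wedge w}/\fS_w=\mathbb CP^w/\mathbb CP^{w-1}=S^{2w}$. Hence
$W^{\wedge n}/\fS_n$ is a bouquet of $2n$-spheres, and the local cohomology of
$\Gamma^n(A)$ lies in degree $2n$.
\end{proof}

%***********************************************************************

\section{Notations and Definitions}\label{notation}

Tensor products are taken over $k$. The homology and cohomology of spaces have
coefficients in $k$. The letter $A$ always denotes a finitely generated
commutative $k$-algebra. By the \textit{graded case} we mean that $A$ is
positively graded with $A_0=k$, that $I$ is the irrelevant ideal $A_+$, and that
$M$ is a graded module. This grading is called \textit{internal}. The depth of
a graded ring or module is taken with respect to the irrelevant ideal. For local
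cohomology we refer to \cite{bs, bh}.

\vskip 5pt\noindent\textsc{Permutation Powers.}\\
A subgroup $G\subset\fS_n$ acts on $V^{\otimes n}$ by permuting the factors,
without signs. By Noether's theorem $F_G(A)$ is a finitely generated algebra
over which $A^{\otimes n}$ is finite. So $F_G$ takes finitely generated
$A$-modules to finitely generated $F_G(A)$-modules.

Suppose $V=\bigoplus_{b\in\cB}V_b$. For $\phi=(\phi_1,\ldots,\phi_n)\in\cB^n$,
let $G_\phi$ be its stabilizer in $G$. Then
\begin{equation}\label{decompose}
F_G(V)\cong\bigoplus_{\phi}\,(V_{\phi_1}\otimes\cdots\otimes V_{\phi_n})^{G_\phi},
\end{equation}
where $\phi$ runs over representatives of the orbits of $G$ in $\cB^n$. The
summand indexed by $\phi$ is embedded by $v\mapsto\sum_{g\in G/G_\phi}gv$. If
the $V_b$ are $A$-modules, this is a decomposition of $F_G(A)$-modules.

For $f\in A$, let $f_{(i)}\in A^{\otimes n}$ be the tensor with $f$ in position
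$i$ and $1$ elsewhere. Given an ideal $I\subset A$, let $\tilde I$ be the ideal
of $A^{\otimes n}$ generated by all the $f_{(i)}$ with $f\in I$, and set
$$J=\tilde I\cap F_G(A).$$
In the graded case $J$ is the irrelevant ideal of $F_G(A)$.

\begin{lemma}\label{radical}
If $u\in\tilde I$ is fixed by a subgroup $G'\subset G$, then
$u^{|G|}\in J\cdot F_{G'}(A)$.
\end{lemma}

\begin{proof}
The element $u$ is a root of the monic polynomial $\prod_{g\in G}(T-gu)$, whose
non-leading coefficients lie in $J$.
\end{proof}

\noindent\textsc{Derived Functors.}\\
For a cosimplicial module $C^\bullet$, let $\pi^*C$ be the cohomology of the
complex $C^0\to C^1\to\cdots$ whose differential is the alternating sum of the
cofaces. The Dold--Kan correspondence (\cite{dp}, \cite[\S8.4]{weibel}) is an
equivalence $K$ from cochain complexes in degrees $\geq 0$ to cosimplicial
modules. It satisfies $\pi^*K(E)=H^*(E)$, and it turns homotopies into
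cosimplicial homotopies. Each $K(E)^q$ is a finite direct sum of terms of $E$,
and $K$ commutes with additive functors.

Let $F$ be any functor from vector spaces to vector spaces. Let
$H=\bigoplus_{j\geq 0}H^j$ be a graded vector space, viewed as a complex with
zero differential. Applying $F$ in each cosimplicial degree, we define
$$\bR^iF(H)=\pi^iF(K(H)).$$
The following principle is due to Dold \cite{dold}.

\begin{lemma}\label{invariance}
If a map $C\to C'$ of cosimplicial vector spaces is an isomorphism on $\pi^*$,
then so is $F(C)\to F(C')$. Moreover $\pi^iF(C)\cong\bR^iF(\pi^*C)$.
\end{lemma}

\begin{proof}
Over a field, a quasi-isomorphism of complexes is a homotopy equivalence, and
every complex is homotopy equivalent to its cohomology. These equivalences
correspond to cosimplicial homotopy equivalences. A cosimplicial homotopy is a
family of maps subject to identities that involve only composition, so every
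functor preserves it.
\end{proof}

If $C$ has an internal grading, all these maps can be chosen homogeneous. For
$F=F_G$ the isomorphisms then respect the internal grading.

%***********************************************************************

\section{Local Cohomology of Permutation Powers}\label{local}

The functor $F_G$ does not preserve injective modules. It does, however, take
them to modules that are acyclic for local cohomology, and this is all we need.

\begin{lemma}\label{injective}
Let $E$ be an injective $A$-module. Then $H^i_J(F_G(E))=0$ for $i>0$, and
$$H^0_J(F_G(E))=F_G(H^0_I(E))$$
as submodules of $F_G(E)$. In the graded case the same holds for injective
objects of the category of graded modules.
\end{lemma}

\begin{proof}
By the structure theorem for injectives \cite[Theorems 3.2.8 and 3.6.3]{bh}, we
have $E=\bigoplus_{b\in\cB}E_b$, where $E_b$ is the injective hull of
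$A/\mathfrak p_b$ for a prime $\mathfrak p_b$. In the graded case
$\mathfrak p_b$ is homogeneous and $E_b$ is a shift of the graded hull.

Let $\cB_0$ be the set of those $b$ for which $I\subset\mathfrak p_b$. For
$b\in\cB_0$, every element of $E_b$ is killed by a power of $I$. For
$b\notin\cB_0$, an element of $I\setminus\mathfrak p_b$, chosen homogeneous in
the graded case, acts bijectively on $E_b$. Thus
$H^0_I(E)=\bigoplus_{b\in\cB_0}E_b$.

By (\ref{decompose}), $F_G(E)$ is a direct sum of modules
$$N_\phi=(E_{\phi_1}\otimes\cdots\otimes E_{\phi_n})^{G_\phi}.$$
Local cohomology commutes with direct sums, so we may treat these one at a time.

Suppose first that all the $\phi_i$ lie in $\cB_0$. Every element of $N_\phi$ is
then killed by a power of $\tilde I$, hence by a power of $J$. So
$H^0_J(N_\phi)=N_\phi$ and the higher local cohomology vanishes. The sum of
these $N_\phi$ is $F_G(H^0_I(E))$.

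Suppose next that some $b\notin\cB_0$ occurs in $\phi$. Choose $f\in I$ acting
bijectively on $E_b$, and put
$$u=\prod_{i\,:\,\phi_i=b}f_{(i)}\ \in\ \tilde I.$$
This element is fixed by $G_\phi$ and acts bijectively on
$E_{\phi_1}\otimes\cdots\otimes E_{\phi_n}$. It therefore acts bijectively on
$N_\phi$. Now $N_\phi$ is a module over $F_{G_\phi}(A)$, and so is the \v Cech
complex that computes $H^*_J(N_\phi)$. Hence $u$ acts bijectively on
$H^i_J(N_\phi)$. On the other hand, each element of $H^i_J(N_\phi)$ is killed by
a power of $J$, and so by a power of $u$ according to Lemma \ref{radical}. It
follows that $H^i_J(N_\phi)=0$ for all $i\geq 0$.
\end{proof}

\begin{theorem}\label{derived}
For every $A$-module $M$ there are isomorphisms of vector spaces
$$H^i_J(F_G(M))\cong\bR^iF_G\big(H^*_I(M)\big).$$
In the graded case they preserve the internal grading.
\end{theorem}

\begin{proof}
Choose an injective resolution $M\to E^*$, in the category of graded modules if
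we are in the graded case. Put $C=K(E^*)$. Each $C^q$ is a finite sum of
injectives and so is injective.

The map from the constant cosimplicial module $M$ to $C$ is an isomorphism on
$\pi^*$. By Lemma \ref{invariance}, the complex
$$0\to F_G(M)\to F_G(C^0)\to F_G(C^1)\to\cdots$$
is exact. Its maps are $F_G(A)$-linear, because the augmentation and the cofaces
of $C$ are $A$-linear. By Lemma \ref{injective} it is a resolution of $F_G(M)$
by modules that are acyclic for $H^0_J$. Using the same lemma once more,
$$H^i_J(F_G(M))\cong\pi^iH^0_J(F_G(C))=\pi^iF_G(H^0_I(C)).$$
Finally $H^0_I(C)=K(H^0_I(E^*))$, so that $\pi^*H^0_I(C)=H^*_I(M)$. The second
part of Lemma \ref{invariance} completes the proof.
\end{proof}

%***********************************************************************

\section{Permutation Powers and Symmetric Products}\label{products}

For a based space $X$, the reduced symmetric product is
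$\bsp{w}X=X^{\wedge w}/\fS_w$, with the convention $\bsp{0}X=S^0$. It is the
quotient of the $w$-th symmetric product by the $(w-1)$-st.

Let $H$ be a graded vector space with a homogeneous basis $\cB$, and write $|b|$
for the degree of $b\in\cB$. Put $W=\bigvee_{b\in\cB}S^{|b|}$. Then
$W^{\wedge n}/G$ is the bouquet of the finite complexes
$$W_\phi=\big(S^{|\phi_1|}\wedge\cdots\wedge S^{|\phi_n|}\big)/G_\phi,$$
where $\phi$ runs over representatives of $\cB^n/G$.

\begin{proposition}\label{spaces}
We have $\bR^iF_G(H)\cong\bigoplus_\phi\tilde H^i(W_\phi)$. If each $b\in\cB$
has an internal degree $\deg b$, then the summand indexed by $\phi$ has internal
degree $\deg\phi_1+\cdots+\deg\phi_n$.
\end{proposition}

\begin{proof}
Let $Y$ be a based simplicial set with finitely many simplices in each degree.
The $k$-valued functions on its simplices that vanish at the basepoint form a
cosimplicial vector space $\tilde C(Y)$, and $\pi^*\tilde C(Y)=\tilde H^*(Y)$.
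In each cosimplicial degree we have
$$\tilde C(Y\wedge Y')=\tilde C(Y)\otimes\tilde C(Y'),\qquad
\tilde C(Y/G')=\tilde C(Y)^{G'},$$
where $G'$ is any finite group acting on $Y$.

Represent $S^j$ by the based simplicial set whose only nondegenerate simplex,
apart from the basepoint, has dimension $j$. The normalized complex of
$\tilde C(S^j)$ is $k$ in degree $j$. Therefore
$K(H)\cong\bigoplus_b\tilde C(S^{|b|})$. By (\ref{decompose}) and the two
identities above, $F_G(K(H))\cong\bigoplus_\phi\tilde C(W_\phi)$. The summand
$\tilde C(S^{|b|})$ lies in internal degree $\deg b$, which gives the last
assertion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
Combine Theorem \ref{derived} with Proposition \ref{spaces}. Each $W_\phi$ is a
finite complex, so $\tilde H^i(W_\phi)\cong\tilde H_i(W_\phi)$. The sum of the
latter groups is $\tilde H_i(W^{\wedge n}/G)$.
\end{proof}

\begin{example}
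Let $p=2$, let $A=M=k[x]$, and let $G\subset\fS_4$ be cyclic of order $4$. Here
$W$ is a bouquet of circles. For constant $\phi$, the space $W_\phi$ is the
double suspension of the quotient of $S^2$ by a rotary reflection of order $4$.
This quotient is $\mathbb RP^2$. So $H^3_J\neq 0$, and we recover the classical
fact that the four-dimensional ring $k[x_1,\ldots,x_4]^G$ is not
Cohen--Macaulay.
\end{example}

We now take $G=\fS_n$ and recall the cohomology of the reduced symmetric
products of a sphere. For $d\geq 0$, let $\mathcal A(d)$ consist of the empty
sequence together with the sequences $\alpha=(a_1,\ldots,a_\ell)$ of positive
integers such that
\begin{enumerate}
\item[(i)] each $a_j$ is congruent to $0$ or $1$ modulo $2(p-1)$, and
$a_\ell\neq 1$;
\item[(ii)] $a_j\geq p\,a_{j+1}$ for $1\leq j<\ell$;
\item[(iii)] $p\,a_1<(p-1)(d+a_1+\cdots+a_\ell)$.
\end{enumerate}
Write $\ell(\alpha)$ for the length of $\alpha$ and $|\alpha|$ for its sum. To
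$\alpha\in\mathcal A(d)$ we attach a symbol of \textit{degree} $d+|\alpha|$ and
\textit{weight} $p^{\ell(\alpha)}$. It stands for an admissible Steenrod
operation applied to the fundamental class.

Call a symbol \textit{exterior} if its degree is $1$, or if its degree and $p$
are both odd. A \textit{monomial} is a finite unordered product of symbols in
which no exterior symbol is repeated. Degrees and weights add in a product.

\begin{theorem}[Nakaoka \cite{nakaoka}; see also Milgram \cite{milgram}]\label{nak}
The dimension of $\tilde H^i(\bsp{w}S^d)$ is the number of monomials of degree
$i$ and weight $w$ in the symbols attached to $\mathcal A(d)$.
\end{theorem}

Nakaoka's statement concerns the $w$-th symmetric product and the monomials of
weight at most $w$. Steenrod's splitting (see \cite{dold}) turns it into the
form above. We have used the indexing recalled in \cite[\S2.4]{chx}. For
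$d\leq 2$ only the empty sequence occurs, and the theorem reduces to elementary
facts: $\bsp{w}S^0=S^0$, the space $\bsp{w}S^1$ is acyclic for $w\geq 2$, and
$\bsp{w}S^2=S^{2w}$.

\begin{corollary}\label{basis}
The space $\bR^i\Gamma^n(H)$ has a basis indexed by the monomials of degree $i$
and weight $n$ in the symbols
$$(\alpha,b),\qquad b\in\cB,\quad\alpha\in\mathcal A(|b|).$$
The symbol $(\alpha,b)$ has degree $|b|+|\alpha|$ and weight
$p^{\ell(\alpha)}$. If there is an internal grading, its internal degree is
$p^{\ell(\alpha)}\deg b$.
\end{corollary}

\begin{proof}
An orbit of $\fS_n$ in $\cB^n$ is given by multiplicities $\nu_b\geq 0$ with
$\sum\nu_b=n$, and the corresponding space is
$W_\phi=\bigwedge_b\bsp{\nu_b}S^{|b|}$. Apply Proposition \ref{spaces}, the
K\"unneth formula and Theorem \ref{nak}. The symbols involving $b$ have total
weight $\nu_b$, so they contribute $\nu_b\deg b$ to the internal degree.
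\end{proof}

%***********************************************************************

\section{Depth}\label{depthsection}

To find the depth we must find the monomials of least degree. Write
$n=\sum_\ell n_\ell p^\ell$ with $0\leq n_\ell<p$.

\begin{proposition}\label{lowest}
Suppose that $d\geq 2$, that $H^j=0$ for $j<d$, and that $H^d\neq 0$. Then
$$\bR^i\Gamma^n(H)=0\qquad\text{for }\ i<2n+(d-2)s_p(n).$$
For $i=2n+(d-2)s_p(n)$, this space is nonzero if and only if $d$ is even or
$n_\ell\leq\dim H^d$ for all $\ell$.
\end{proposition}

\begin{proof}
Let $\alpha=(a_1,\ldots,a_\ell)$ satisfy (i) and (ii). Then $a_\ell\geq 2(p-1)$,
and so $a_j\geq 2(p-1)p^{\ell-j}$. Hence $|\alpha|\geq 2(p^\ell-1)$, with
equality only for
$$\alpha_\ell=\big(2(p-1)p^{\ell-1},\ \ldots,\ 2(p-1)p,\ 2(p-1)\big).$$
Here $\alpha_0$ is the empty sequence. For $\ell\geq 1$, condition (iii) for
$\alpha_\ell$ reads $2p^\ell<d+2p^\ell-2$. So all the $\alpha_\ell$ lie in
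$\mathcal A(d)$ when $d\geq 3$.

It follows that a symbol of weight $p^\ell$ has degree at least $2p^\ell+d-2$.
Equality holds only for the symbols $(\alpha_\ell,b)$ with $|b|=d$. A monomial
of weight $n$ with $r$ factors therefore has degree at least $2n+(d-2)r$.

The weights of its factors express $n$ as a sum of $r$ powers of $p$. Replacing
$p$ equal powers by their sum lowers the number of terms, and this process ends
at the expansion of $n$ in base $p$. So $r\geq s_p(n)$, with equality if and
only if each weight $p^\ell$ occurs exactly $n_\ell$ times. The vanishing now
follows from Corollary \ref{basis}.

If $d=2$, the bound is attained by $(\alpha_0,b)^n$ with $|b|=2$. Suppose
$d\geq 3$. By the above, a monomial attains the bound if and only if, for each
$\ell$, it has exactly $n_\ell$ factors of weight $p^\ell$, all of the form
$(\alpha_\ell,b)$ with $|b|=d$. These symbols have degree at least $3$ and of
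the same parity as $d$.

If $d$ is even, they may be repeated and such a monomial exists. If $d$ and $p$
are odd, they are exterior, so such a monomial exists exactly when
$n_\ell\leq\dim H^d$ for all $\ell$. If $p=2$, then $n_\ell\leq 1\leq\dim H^d$
and the monomial exists as well.
\end{proof}

\begin{remark}
When $n$ is a power of $p$, the vanishing range is $i<2n+d-2$. In topological
terms this is the connectivity bound for reduced symmetric products proved by
Kallel and Karoui \cite{kk, kallel}. At a fixed prime, each further unit in the
digit sum of $n$ adds $d-2$ to the range.
\end{remark}

\begin{proof}[Proof of Theorems \ref{main3} and \ref{main1}]
Theorem \ref{main3} is Theorem \ref{derived} combined with Proposition
\ref{lowest} for $H=H^*_I(M)$. For Theorem \ref{main1}, take
$A=M=k[x_1,\ldots,x_m]$ and $I=A_+$. Then $d=m$ and $H^m_I(A)$ is infinite
dimensional.
\end{proof}

More generally, the top local cohomology of a finitely generated module of
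positive dimension over a local ring is never finitely generated
\cite[Corollary 7.3.3]{bs}. So we also have the following.

\begin{corollary}\label{cm}
Let $I$ be a maximal ideal, and let $M$ be a finitely generated module whose
localization at $I$ is Cohen--Macaulay of dimension $m\geq 2$. Then
$\depth_J\Gamma^n(M)=2n+(m-2)s_p(n)$.
\end{corollary}

\begin{example}
Let $L\subset GL(U)$ be any finite group, with $\dim U\geq 2$, and let $d$ be
the depth of $k[U]^L$. This ring is normal, so $d\geq 2$. The invariants of the
wreath product $L\wr\fS_n$ on $U^n$ form the ring $\Gamma^n(k[U]^L)$. Their
depth is therefore $2n+(d-2)s_p(n)$ whenever $p=2$, or $d$ is even, or $k[U]^L$
is Cohen--Macaulay.
\end{example}

Suppose that $k$ contains a primitive $r$-th root of unity, and let $q$ divide
$r$. The group $G(r,q,n)$ is the semidirect product $D\rtimes\fS_n$, where
$D\subset\mu_r^n$ is the kernel of the character
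$\chi=(\zeta_1\cdots\zeta_n)^{r/q}$. It acts on $P_{m,n}$, with
$(\zeta_1,\ldots,\zeta_n)$ multiplying $x_{ij}$ by $\zeta_i$.

\begin{corollary}\label{reflection}
For $m\geq 2$, the ring $P_{m,n}^{G(r,q,n)}$ has depth $2n+(m-2)s_p(n)$.
\end{corollary}

\begin{proof}
For $c\in\mathbb Z/r$, let $M_c\subset k[x_1,\ldots,x_m]$ be spanned by the
forms whose degree is congruent to $c$. The polynomial ring is finite over the
subring $M_0$, and each $M_c$ is a nonzero direct summand of it. So $M_c$ is a
Cohen--Macaulay $M_0$-module of dimension $m$.

The group $\mu_r^n$ acts on $M_{c_1}\otimes\cdots\otimes M_{c_n}$ by the
character $\prod\zeta_i^{c_i}$. This character is trivial on $D$ exactly when it
is a power of $\chi$. Hence
$$P_{m,n}^{G(r,q,n)}=\bigoplus_{a=0}^{q-1}\Gamma^n(M_{ar/q})$$
as a module over the subring $\Gamma^n(M_0)$. The extension is finite, so the
depth can be computed over this subring. Corollary \ref{cm} applies to each
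summand.
\end{proof}

Now let $N=\mathbb Z[x_{ij}]^{\fS_n}$. Let $Q\subset N$ be generated by the
elementary symmetric polynomials in $x_{1j},\ldots,x_{nj}$, for
$1\leq j\leq m$. Then $Q$ is a polynomial ring in $mn$ variables over
$\mathbb Z$, and $N$ is a finite graded $Q$-module.

\begin{corollary}\label{integers}
For $m\geq 2$ we have $\pd_QN=(m-2)\max_p\,(n-s_p(n))$, the maximum being taken
over all primes.
\end{corollary}

\begin{proof}
The projective dimension is finite, and it is the largest $i$ for which
$\mathrm{Ext}^i_Q(N,Q)\neq 0$. This module is graded, so its support contains a
maximal ideal of the form $(p,Q_+)$. Thus $\pd_QN$ is the largest of the
projective dimensions of the localizations at these ideals.

The orbit sums of monomials form a $\mathbb Z$-basis of $N$. So $p$ is a
nonzerodivisor on $N$, and $N/pN$ is the ring of multisymmetric polynomials over
$\mathbb F_p$. The projective dimension at $(p,Q_+)$ is therefore that of $N/pN$
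over $Q/pQ$. By the Auslander--Buchsbaum formula and Theorem \ref{main1}, it
equals $(m-2)(n-s_p(n))$.
\end{proof}

%***********************************************************************

\section{Alternating Groups}\label{alternating}

In this section we prove Theorem \ref{main4}. The invariants of $\fA_n$ differ
from those of $\fS_n$ by an exterior power, in every characteristic.

\begin{lemma}\label{sequence}
For $n\geq 2$ there is a natural exact sequence
$$0\to\Gamma^n(V)\to F_{\fA_n}(V)\to\Lambda^n(V)\to 0.$$
\end{lemma}

\begin{proof}
We regard $\Lambda^n(V)$ as a subspace of $V^{\otimes n}$ through the injection
$$v_1\wedge\cdots\wedge v_n\longmapsto
\sum_{g\in\fS_n}\mathrm{sgn}(g)\,v_{g(1)}\otimes\cdots\otimes v_{g(n)}.$$
Let $\tau$ be a transposition. The kernel of $1-\tau$ on $F_{\fA_n}(V)$ is
$\Gamma^n(V)$, and it remains to find the image.

Choose a basis of $V$. The sums over the $\fA_n$-orbits of tensors of basis
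vectors form a basis of $F_{\fA_n}(V)$. If a tensor has a repeated factor, its
$\fA_n$-orbit is an $\fS_n$-orbit, and $1-\tau$ kills the orbit sum. If its
factors $v_1,\ldots,v_n$ are distinct, then $1-\tau$ takes the orbit sum to
$v_1\wedge\cdots\wedge v_n$. So the image is $\Lambda^n(V)$.
\end{proof}

\begin{lemma}\label{exterior}
Let $H$ be infinite dimensional and concentrated in degree $m\geq 1$. The least
$i$ with $\bR^i\Lambda^n(H)\neq 0$ is $n+(m-1)s_p(n)$.
\end{lemma}

\begin{proof}
We use the d\'ecalage isomorphism of Bousfield and Quillen
\cite[Chapter I, 4.3.2.1]{illusie}. Let $\mathbf S^n$ be the $n$-th symmetric
power functor on vector spaces, and let $L_*$ denote left derived functors in
the sense of \cite{dp}. For a chain complex $C$ of vector spaces in degrees
$\geq 0$, the isomorphism is
$$L_i\Lambda^n(C)\cong L_{i+n}\mathbf S^n(C[1]).$$
On finite dimensional spaces, $\mathbf S^n$ is dual to $\Gamma^n$ and
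$\Lambda^n$ is dual to itself. So for a finite dimensional subspace
$H'\subset H$ we obtain
$$\bR^i\Lambda^n(H')\cong\bR^{i+n}\Gamma^n(\sigma H'),$$
where $\sigma H'$ is $H'$ placed in degree $m+1$.

If $\dim H'\geq p-1$, Proposition \ref{lowest} shows that the least $i$ for
which this space is nonzero is $2n+(m-1)s_p(n)-n$. Now $\bR^i\Lambda^n(H)$ is
the filtered colimit of the spaces $\bR^i\Lambda^n(H')$. Each of them is a
direct summand of it, since $H'$ is a direct summand of $H$. The lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main4}]
Let $H$ be the local cohomology of $k[x_1,\ldots,x_m]$ at the irrelevant ideal.
By Theorem \ref{derived}, the depth we want is the least $i$ with
$\bR^iF_{\fA_n}(H)\neq 0$. Applying Lemma \ref{sequence} to $K(H)$ gives a long
exact sequence
$$\bR^{i-1}\Lambda^n(H)\to\bR^i\Gamma^n(H)\to\bR^iF_{\fA_n}(H)\to
\bR^i\Lambda^n(H)\to\bR^{i+1}\Gamma^n(H).$$
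Put $a=n+(m-1)s_p(n)$ and $e=n-s_p(n)\geq 0$. By Lemma \ref{exterior},
$\bR^*\Lambda^n(H)$ begins in degree $a$. By Proposition \ref{lowest},
$\bR^*\Gamma^n(H)$ begins in degree $a+e$. Hence the middle term vanishes for
$i<a$.

Take $i=a$. If $e\geq 2$, the middle term maps onto
$\bR^a\Lambda^n(H)\neq 0$. If $e=0$, it contains $\bR^a\Gamma^n(H)\neq 0$.
Finally $e=(p-1)v_p(n!)$ equals $1$ only when $p=2$ and $n$ is $2$ or $3$, and
these cases were excluded.
\end{proof}

%***********************************************************************

\section{The Case of Varieties}\label{varieties}

In this section $k$ is algebraically closed, and $X$ is a nonempty
quasi-projective Cohen--Macaulay scheme over $k$ of pure dimension $m\geq 2$.
The scheme $Y=\Sym^nX=X^n/\fS_n$ has pure dimension $mn$. Its closed points are
the cycles $z=\nu_1x_1+\cdots+\nu_rx_r$ of degree $n$, where the $x_i$ are
distinct and the $\nu_i$ are positive.

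\begin{proposition}\label{points}
At such a point,
$$\depth\mathcal O_{Y,z}=2n+(m-2)\sum_{i=1}^rs_p(\nu_i).$$
\end{proposition}

\begin{proof}
Suppose first that $z=nx$. Let $\Spec A$ be an affine neighborhood of $x$, and
let $I$ be the ideal of $x$. Then $\Spec\Gamma^n(A)$ is an open neighborhood of
$z$ and $J$ is the ideal of $z$. So this case is Corollary \ref{cm}.

In general, a point of $X^n$ above $z$ has stabilizer
$\fS_{\nu_1}\times\cdots\times\fS_{\nu_r}$. The addition map
$\prod_i\Sym^{\nu_i}X\to Y$ is therefore \'etale at
$(\nu_1x_1,\ldots,\nu_rx_r)$ \cite[Expos\'e V, Proposition 2.2]{sga}. Depth is
unchanged by \'etale maps and is additive at closed points of a product, so the
first case gives the result.
\end{proof}

In particular $Y$ is Cohen--Macaulay if and only if $m=2$ or $n<p$. Recall that
$Y$ satisfies $(S_j)$ if
$\depth\mathcal O_{Y,y}\geq\min\{j,\dim\mathcal O_{Y,y}\}$ at all points $y$,
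closed or not.

\begin{corollary}\label{serre}
If $m\geq 3$ and $n\geq p$, then $Y$ satisfies $(S_{2p-2})$ and does not satisfy
$(S_{2p-1})$.
\end{corollary}

\begin{proof}
Put $\delta(y)=\dim\mathcal O_{Y,y}-\depth\mathcal O_{Y,y}$. Embed an affine
open subset of $Y$ in an affine space, with codimension $c$. Then $\delta(y)+c$
is the projective dimension of $\mathcal O_{Y,y}$ over the local ring of the
affine space. So $\delta$ is upper semicontinuous, and $\delta(y)=\delta(z)$ for
all closed points $z$ in a dense open subset of $\overline{\{y\}}$.

Choose such a point $z=\sum_{i=1}^r\nu_ix_i$ so that, in addition, $r$ takes its
largest value on $\overline{\{y\}}$. This is also an open condition. The cycles
with at most $r$ distinct points form a closed set of dimension $mr$, so
$\dim\mathcal O_{Y,y}\geq m(n-r)$. By Proposition \ref{points},
$\delta(z)=(m-2)\sum_i(\nu_i-s_p(\nu_i))$. Subtracting, we get
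$$\depth\mathcal O_{Y,y}\ \geq\
\sum_{i=1}^r\Big(2(\nu_i-1)+(m-2)\big(s_p(\nu_i)-1\big)\Big).$$
If $\delta(y)>0$, then some $\nu_i$ is at least $p$, and the right side is at
least $2p-2$. This proves $(S_{2p-2})$.

Now let $y$ be the generic point of the locus of cycles
$px_0+x_1+\cdots+x_{n-p}$, where the $x_i$ range over a fixed irreducible
component of $X$. Then $\dim\mathcal O_{Y,y}=m(p-1)$ and
$\delta(y)=(m-2)(p-1)$. The depth at $y$ is $2p-2$, which is less than the
dimension. So $(S_{2p-1})$ fails.
\end{proof}

%***********************************************************************

\section{Appendix: Hilbert Series Computations}\label{appendix}

We return to the graded case, with $M$ finitely generated. The numbers
$$h_{d,e}=\dim_kH^d_I(M)_e$$
are finite, and they vanish for large $e$ and for large $d$. For
$\alpha\in\mathcal A(d)$, put $\varepsilon(d,\alpha)=1$ if the corresponding
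symbol is exterior, and $\varepsilon(d,\alpha)=-1$ otherwise.

\begin{proposition}\label{series}
In the ring $\mathbb Z((t^{-1}))[[z,u]]$ we have
\begin{multline*}
\sum_{n,i,e}\dim_kH^i_J(\Gamma^n(M))_e\ z^nu^it^e\\
=\prod_{d,e}\ \prod_{\alpha\in\mathcal A(d)}
\Big(1+\varepsilon(d,\alpha)\,u^{d+|\alpha|}\,(zt^e)^{p^{\ell(\alpha)}}\Big)
^{\varepsilon(d,\alpha)\,h_{d,e}},
\end{multline*}
where the term $n=0$ on the left is $1$.
\end{proposition}

\begin{proof}
By Theorem \ref{derived} and Corollary \ref{basis}, the left side counts
monomials by weight, degree and internal degree. A symbol with generating term
$T$ contributes the factor $1+T$ if it is exterior, and $(1-T)^{-1}$ if it is
not.
\end{proof}

For the multisymmetric polynomials only $d=m$ occurs, with
$h_{m,e}=\binom{-e-1}{m-1}$ for $e\leq -m$ and $h_{m,e}=0$ otherwise.

\begin{example}
Let $m=3$ and $p=2$. Then $\mathcal A(3)$ consists of the sequences
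$\alpha_\ell=(2^\ell,\ldots,4,2)$ for $\ell\geq 0$. Their symbols have weight
$2^\ell$ and degree $2^{\ell+1}+1$. A monomial of weight $n$ with $r$ factors
thus has degree $2n+r$. Hence
$$H^i_J(P_{3,n}^{\fS_n})\neq 0\qquad\text{exactly when}\qquad
2n+s_2(n)\leq i\leq 3n.$$
Let $E=H^3_I(k[x_1,x_2,x_3])$, and let $E^{(\ell)}$ be $E$ with its internal
degrees multiplied by $2^\ell$. For $n=4$, the first case in which $p^2$ divides
$n!$, the nonzero local cohomology modules are, as graded vector spaces,
$$H^9\cong E^{(2)},\quad H^{10}\cong\Gamma^2(E^{(1)}),\quad
H^{11}\cong E^{(1)}\otimes\Gamma^2(E),\quad H^{12}\cong\Gamma^4(E).$$
\end{example}

\begin{example}
Keep $m=3$ and $p=2$, and take $n=2$. Then $H^5\cong E^{(1)}$ and
$H^6\cong\Gamma^2(E)$. The depth is $5$, in agreement with \cite{es}. Put
$f(t)=(1-t)^{-3}$, so that the Hilbert series of $E$ is the expansion of $-f(t)$
in powers of $t^{-1}$. The alternating sum of the two series is
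$$f(t^2)+\tfrac12\big(f(t)^2-f(t^2)\big)=\tfrac12\big(f(t)^2+f(t^2)\big).$$
This is the Hilbert series of $P_{3,2}^{\fS_2}$, as the Grothendieck--Serre
formula requires.
\end{example}

%***********************************************************************

\end{document}
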